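# A short proof of the Laca–Raeburn phase transition theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laca and Raeburn determined the KMS and ground states of the Toeplitz algebra of $\mathbb N\rtimes\mathbb N^\times$. We prove their theorem in full, working directly in the defining representation. A finite Möbius inversion shows that, for every $\beta\ge1$, a KMS$_\beta$ state is determined by a positive measure on the circle of mass $\prod_p(1-p^{1-\beta})$. The phase transition occurs because this product vanishes exactly when $\beta\le 2$. Division with remainder supplies the representations needed to construct the states.

## 1. Introduction

### The theorem

Let $\mathbb N=\{0,1,\dots\}$, $\mathbb N^\times=\{1,2,\dots\}$ and $P=\mathbb N\rtimes\mathbb N^\times$, with product $(m,a)(n,x)=(m+an,ax)$. The letter $p$ always denotes a prime. As in [LR], the Toeplitz algebra $\mathcal T$ is the C\*-algebra on $\ell^2(P)$ generated by the isometries
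$$s\,\xi_{n,x}=\xi_{n+1,x},\qquad v_a\,\xi_{n,x}=\xi_{an,ax}\qquad(a\in\mathbb N^\times),$$
where $(\xi_{n,x})$ is the standard basis. We call $x$ the *level* of $\xi_{n,x}$. The unitaries $\xi_{n,x}\mapsto x^{it}\xi_{n,x}$ implement the dynamics
$$\sigma_t(s)=s,\qquad \sigma_t(v_a)=a^{it}v_a .$$

Let $S$ be the unilateral shift on $\ell^2(\mathbb N)$. Since $s$ is a direct sum of copies of $S$, we identify $C^*(s)$ with $\mathcal T(\mathbb N)=C^*(S)$. For $z\in\mathbb T$, let $\chi_z$ be the character of $\mathcal T(\mathbb N)$ with $\chi_z(S)=z$.

A *KMS$_\beta$ state* is a $\sigma$-invariant state $\phi$ with $\phi(RT)=\phi(T\sigma_{i\beta}(R))$ for all analytic $R,T$. A *KMS$_\infty$ state* is a weak\* limit of a net of KMS$_{\beta_j}$ states with $\beta_j\to\infty$. A *ground state* is a state $\psi$ such that $u\mapsto\psi(R\sigma_u(T))$ is bounded on the upper half-plane for all analytic $R,T$.

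**Theorem** (Laca–Raeburn [LR, Theorem 7.1]).

1. *For $\beta<1$ there are no KMS$_\beta$ states.*

2. *For $1\le\beta\le2$ there is exactly one KMS$_\beta$ state. Its value on $s^mv_av_b^*s^{*n}$ is $a^{-\beta}$ if $a=b$ and $m=n$, and is $0$ otherwise.*

3. *For $2<\beta\le\infty$ there is an affine homeomorphism $\lambda\mapsto\psi_{\beta,\lambda}$ from the probability measures on $\mathbb T$ onto the KMS$_\beta$ states. The extremal state $\psi_{\beta,z}$ corresponding to the point mass at $z$ is a type I factor state. It vanishes on $s^mv_av_b^*s^{*n}$ unless $a=b$ and $a\mid m-n$, and in that case*
$$\psi_{\beta,z}(s^mv_av_a^*s^{*n})=\frac1{a\,\zeta(\beta-1)}\sum_{x:\ a\mid x\mid m-n}x^{1-\beta}z^{(m-n)/x}.\tag{1}$$

4. *Restriction to $C^*(s)$ is an affine homeomorphism from the ground states onto the state space of $\mathcal T(\mathbb N)$. Ground states vanish on $s^mv_av_b^*s^{*n}$ unless $a=b=1$. A ground state is extremal if and only if its restriction is a vector state on $\ell^2(\mathbb N)$ or a character $\chi_z$.*

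For $\beta=\infty$, the right side of (1) means its limit, which is $z^{m-n}$ if $a=1$ and $0$ otherwise.

### Previous proofs

The proof in [LR] shows that $P$ defines a quasi-lattice order, applies Nica's amenability theorem, derives a presentation of $\mathcal T$, and computes the Nica spectrum. States are constructed from the presentation and from a product measure on the spectrum. They are classified by a reconstruction formula in the GNS von Neumann algebra. Uniqueness at $\beta=1$ is quoted from Cuntz [C].

There are three main later approaches, most of them in much greater generality.

* **Crossed products and groupoids.** Laca and Neshveyev [LN] recover the KMS states from an adelic model of the Nica spectrum, results on the Bost–Connes system, and a description of traces on crossed products. The groupoid version [N, NS] rests on Renault's disintegration theorem.
* **Right LCM monoids.** The theorems of [ABLS, BLRS] use representations induced through a Fock-type Hilbert module, together with a reconstruction formula. They have separate uniqueness criteria for $\beta=1$ and for the rest of the critical interval.
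* **Product systems.** Afsar, Larsen and Neshveyev [ALN] characterise gauge-invariant KMS states by "subinvariance" inequalities on traces. They analyse these using induced traces and a Wold decomposition.

### What is new

The contribution is the proof, which makes two simplifications.

**One finite identity does the classification at all finite $\beta$.** We do not reconstruct a state on the whole algebra from a corner. We recover only the numbers $\phi(s^k)$, $k\ge1$, and for these every sum runs over the divisors of $k$. Convergence of the partition function is therefore never needed in this step. The same identity gives nonexistence for $\beta<1$, uniqueness on $[1,2]$ including both endpoints, and an explicit inverse of the parametrisation for $\beta>2$.

**The construction needs no universal property.** Division with remainder places $\mathcal T$ inside $B(\ell^2(X))\otimes\mathcal T(\mathbb N)$ for a suitable set $X$. Applying $\chi_z$ to the second factor gives all the representations we need.

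Thus the proof uses no amenability theorem, presentation, spectrum, coaction, groupoid, Hilbert module or reconstruction formula. It also does not use Cuntz's theorem.

Several ingredients are borrowed, and we reprove them. Formula (4), the projections $q_N$, the representations $\pi_z$ and their Gibbs states, and the vanishing criterion for ground states come from [LR]. Lemma 2 is a case of [ALN, Lemma 1.9]. The positivity used in Proposition 3 is an instance of subinvariance [HLRS, ALN]. Such relations are inverted for higher-rank graphs in [HLRS], and are written with the Möbius function for $\mathbb N^\times\ltimes\mathbb Z$ in [LS]. Limits over finite sets of primes are used to construct states in [BLRS], whose Fock module is an abstract counterpart of our tensor factorisation.

### Standard facts

Besides basic C\*-algebra theory, we use only the following. Write $\hat\nu(k)=\int z^k\,d\nu(z)$, and let $\mu$ be the Möbius function.

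* For $\beta>0$, it suffices to check the KMS identity on a dense $\sigma$-invariant \*-algebra of analytic elements. Invariance of the state is then automatic [BR, §5.3.1].
* $\mathcal T(\mathbb N)$ contains the compact operators, with quotient $C(\mathbb T)$ [M, §3.5]. Hence its irreducible representations, up to equivalence, are the identity representation and the characters $\chi_z$.
* *Herglotz's theorem.* A positive definite function $g$ on $\mathbb Z$ equals $\hat\nu$ for a unique positive measure $\nu$ on $\mathbb T$, of mass $g(0)$.
* *Möbius inversion.* The sum $\sum_{d\mid n}\mu(d)$ is $1$ for $n=1$ and $0$ for $n>1$. Consequently, for functions $c,g$ on $\mathbb N^\times$,
$$g(k)=\sum_{d\mid k}\mu(d)d^{1-\beta}c(k/d)\ \ \forall k\quad\Longleftrightarrow\quad c(k)=\sum_{d\mid k}d^{1-\beta}g(k/d)\ \ \forall k.\tag{2}$$
* *Euler's product.* The number $\kappa_\beta=\prod_p(1-p^{1-\beta})$ is $0$ for $1\le\beta\le2$ and $1/\zeta(\beta-1)$ for $\beta>2$.

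## 2. Preliminaries

For $g=(m,a)\in P$ put $w_g=s^mv_a$, so that $w_g\xi_h=\xi_{gh}$.

**Lemma 1.** *The monomials $s^mv_av_b^*s^{*n}$ span a dense \*-subalgebra of $\mathcal T$.*

*Proof.* For $g=(m,a)$, the operator $w_gw_g^*$ is the projection onto $\ell^2(gP)$, and $gP=(m+a\mathbb N)\times a\mathbb N^\times$. Two progressions $m+a\mathbb N$ and $n+b\mathbb N$ are either disjoint or meet in $l+\operatorname{lcm}(a,b)\mathbb N$, where $l$ is their least common element. So $gP\cap hP$ is either empty or of the form $fP$, with $f=gg'=hh'$. Accordingly
$$w_g^*w_h=w_g^*(w_gw_g^*\,w_hw_h^*)w_h$$
is either $0$ or $w_{g'}w_{h'}^*$. The span is therefore a \*-algebra, and it contains the generators. ∎

**Lemma 2.** *Let $\beta>0$. A state $\phi$ is KMS$_\beta$ if, for all $T\in\mathcal T$ and all primes $p$,*
$$\phi(sT)=\phi(Ts),\qquad\phi(v_pT)=p^{-\beta}\phi(Tv_p).\tag{3}$$

*Proof.* The analytic elements $R$ that satisfy $\phi(RT)=\phi(T\sigma_{i\beta}(R))$ for all $T\in\mathcal T$ form an algebra. It contains $s$ and $v_p$ by (3), and $s^*$ and $v_p^*$ by the complex conjugate of (3). So it contains all monomials. ∎

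The operator
$$e_d=\sum_{r=0}^{d-1}s^rv_dv_d^*s^{*r}$$
is the projection onto the levels divisible by $d$. Hence, for $N\in\mathbb N^\times$,
$$q_N=\sum_{d\mid N}\mu(d)\,e_d\in\mathcal T$$
is the projection onto the levels coprime to $N$. Since $s$ preserves levels, it commutes with $q_N$.

## 3. From states to measures

Let $\phi$ be a KMS$_\beta$ state, with $\beta$ finite. Put $c(k)=\phi(s^k)$ and $c(-k)=\overline{c(k)}$ for $k\in\mathbb N$, and put $c(t)=0$ for $t\notin\mathbb Z$. We claim that
$$\phi(s^mv_av_b^*s^{*n})=\delta_{a,b}\;a^{-\beta}\,c\Big(\frac{m-n}{a}\Big).\tag{4}$$

For $a\ne b$ this follows from $\sigma$-invariance. For $a=b$ we may take adjoints and assume $k=m-n\ge0$. The KMS condition with $R=s^mv_a$ turns the left side into $a^{-\beta}\phi(v_a^*s^kv_a)$. Since $s^kv_a\xi_{j,x}=\xi_{aj+k,ax}$, the operator $v_a^*s^kv_a$ is $s^{k/a}$ if $a\mid k$ and is $0$ otherwise. This proves (4). By Lemma 1, the numbers $c(k)$, $k\ge1$, determine $\phi$.

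By (4), $\phi(s^ke_d)=d^{1-\beta}c(k/d)$. This gives the key identity
$$\boxed{\ \phi(s^kq_N)=\sum_{d\mid N,\ d\mid k}\mu(d)\,d^{1-\beta}\,c(k/d)\qquad(k\in\mathbb N).\ }\tag{5}$$
For $k=0$ it reads
$$\phi(q_N)=\prod_{p\mid N}(1-p^{1-\beta}).\tag{6}$$

**Proposition 3.** *If $\phi$ is a KMS$_\beta$ state with $\beta$ finite, then $\beta\ge1$, and there is a positive measure $\nu$ on $\mathbb T$ of mass $\kappa_\beta$ such that*
$$\phi(s^k)=\sum_{d\mid k}d^{1-\beta}\,\hat\nu(k/d)\qquad(k\ge1).\tag{7}$$

*Proof.* By (6), $1-2^{1-\beta}=\phi(q_2)\ge0$, so $\beta\ge1$.

For $k\in\mathbb N$ put $g_N(k)=\phi(s^kq_N)$ and $g_N(-k)=\overline{g_N(k)}$. As $s$ is an isometry commuting with $q_N$, we have $g_N(j-i)=\phi(s^{*i}q_Ns^j)$ for all $i,j\in\mathbb N$. Thus, for any polynomial $f=\sum_j\alpha_js^j$,
$$\sum_{i,j}\overline{\alpha_i}\alpha_j\,g_N(j-i)=\phi(f^*q_Nf)\ge0 .$$
So $g_N$ is positive definite.

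Take $N=n!$ and let $n\to\infty$. By (6), $g_N(0)\to\kappa_\beta$. By (5), for $n\ge k\ge1$,
$$g_N(k)=\sum_{d\mid k}\mu(d)\,d^{1-\beta}\,\phi(s^{k/d}),\tag{8}$$
which does not depend on $n$. Hence $g_N$ has a pointwise limit, which is positive definite. By Herglotz's theorem the limit is $\hat\nu$ for a positive measure $\nu$ of mass $\kappa_\beta$. Applying (2) to (8) gives (7). ∎

## 4. Construction of states

Let $X=\{(r,x)\in P:r<x\}$. Denote the standard bases of $\ell^2(X)$ and $\ell^2(\mathbb N)$ by $(\eta_{r,x})$ and $(\varepsilon_j)$. Division with remainder identifies $\ell^2(P)$ with $\ell^2(X)\otimes\ell^2(\mathbb N)$:
$$\xi_{r+jx,\,x}=\eta_{r,x}\otimes\varepsilon_j .$$
Under this identification,
$$v_a=V_a\otimes1,\qquad s=A\otimes1+B\otimes S.$$
Here $V_a\eta_{r,x}=\eta_{ar,ax}$. The partial isometries $A$ and $B$ are given by $A\eta_{r,x}=\eta_{r+1,x}$ for $r<x-1$ and $B\eta_{x-1,x}=\eta_{0,x}$, and they vanish on the other basis vectors.

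So $\mathcal T$ lies in the spatial tensor product $B(\ell^2(X))\otimes\mathcal T(\mathbb N)$. The \*-homomorphism $\mathrm{id}\otimes\chi_z$ restricts to a representation $\pi_z$ of $\mathcal T$ on $\ell^2(X)$, with
$$\pi_z(v_a)=V_a,\qquad\pi_z(s)=A+zB .$$
The map $z\mapsto\pi_z(T)$ is norm continuous for the generators, hence for every $T\in\mathcal T$.

**Lemma 4.** *Each $\pi_z$ is irreducible.*

*Proof.* We have $q_N=Q_N\otimes1$, where $Q_N$ is the projection onto the span of the $\eta_{r,x}$ with $x$ coprime to $N$. So $\pi_z(q_{n!})=Q_{n!}$ converges strongly to the projection onto $\mathbb C\eta_{0,1}$. An operator in the commutant therefore has $\eta_{0,1}$ as an eigenvector. This vector is cyclic, since $\pi_z(s^rv_x)\eta_{0,1}=\eta_{r,x}$. Hence the operator is scalar. ∎

Let $\beta>1$, let $F$ be a set of primes, and let $\langle F\rangle$ be the submonoid of $\mathbb N^\times$ that it generates. Assume that $F$ is finite or that $\beta>2$. Then $Z=\sum_{x\in\langle F\rangle}x^{1-\beta}$ is finite. Define
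$$\rho\,\eta_{r,x}=\begin{cases}Z^{-1}x^{-\beta}\,\eta_{r,x}&\text{if }x\in\langle F\rangle,\\0&\text{otherwise.}\end{cases}$$
Level $x$ of $\ell^2(X)$ has dimension $x$, so $\operatorname{Tr}\rho=1$. Thus
$$\phi_{\beta,F,z}(T)=\operatorname{Tr}\big(\rho\,\pi_z(T)\big)$$
is a state of $\mathcal T$.

**Lemma 5.** *The state $\phi_{\beta,F,z}$ satisfies (3) for all $T\in\mathcal T$ and all $p\in F$.*

*Proof.* The operator $\rho$ commutes with $\pi_z(s)$, which preserves levels. For $p\in F$ we have $\rho V_p=p^{-\beta}V_p\rho$, because $px\in\langle F\rangle$ if and only if $x\in\langle F\rangle$. Now use cyclicity of the trace. ∎

## 5. Proof of the theorem

**Part 1.** This is contained in Proposition 3.

**Part 2.** Let $1\le\beta\le2$, and let $F_n$ be the set of primes up to $n$. By Lemma 5, any weak\* cluster point of the states $\phi_{\beta+1/n,\,F_n,\,1}$ satisfies (3) for every prime. By Lemma 2 it is a KMS$_\beta$ state.

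If $\phi$ is any KMS$_\beta$ state, the measure in Proposition 3 has mass $\kappa_\beta=0$. So $\phi(s^k)=0$ for all $k\ge1$, and (4) gives the stated formula. This proves uniqueness.

**Part 3, for $2<\beta<\infty$.** Take $F$ to be the set of all primes, so that $Z=\zeta(\beta-1)$, and write $\rho_\beta$ for $\rho$. For a probability measure $\lambda$ on $\mathbb T$ put
$$\psi_{\beta,\lambda}(T)=\int_{\mathbb T}\operatorname{Tr}\big(\rho_\beta\,\pi_z(T)\big)\,d\lambda(z).\tag{9}$$
By Lemmas 5 and 2 this is a KMS$_\beta$ state. It depends affinely and weak\* continuously on $\lambda$.

On level $x$, the operator $\pi_z(s)$ is a weighted cyclic permutation of $x$ basis vectors, and its $x$-th power is the scalar $z$. So the trace of its $k$-th power on that level is $xz^{k/x}$ if $x\mid k$, and $0$ otherwise. Therefore
$$\psi_{\beta,\lambda}(s^k)=\frac1{\zeta(\beta-1)}\sum_{d\mid k}d^{1-\beta}\,\hat\lambda(k/d)\qquad(k\in\mathbb N).\tag{10}$$
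For a point mass, substituting (10) into (4) and putting $x=ad$ gives (1).

By (2), the numbers (10) determine $\hat\lambda$, so $\lambda\mapsto\psi_{\beta,\lambda}$ is injective. Given a KMS$_\beta$ state $\phi$, take $\nu$ from Proposition 3. Then $\lambda=\zeta(\beta-1)\nu$ is a probability measure. By (7) and (10), $\phi$ and $\psi_{\beta,\lambda}$ agree on the powers of $s$, so they are equal by (4).

Our map is thus a continuous affine bijection from a compact space to a Hausdorff space, hence an affine homeomorphism. In particular, the extremal states correspond to the point masses.

**Part 3, for $\beta=\infty$.** Let $\rho_\infty$ be the projection onto $\mathbb C\eta_{0,1}$, and define $\psi_{\infty,\lambda}$ by (9). We have $\pi_z(s)^*\eta_{0,1}=\bar z\eta_{0,1}$, and $V_b^*\eta_{0,1}=0$ for $b>1$. So $\psi_{\infty,\lambda}(s^mv_av_b^*s^{*n})$ equals $\hat\lambda(m-n)$ if $a=b=1$, and $0$ otherwise. This gives (1). It also shows that $\lambda\mapsto\psi_{\infty,\lambda}$ is an affine homeomorphism onto a compact set $K$ of states.

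Uniformly in $\lambda$,
$$\|\psi_{\beta,\lambda}-\psi_{\infty,\lambda}\|\le\|\rho_\beta-\rho_\infty\|_1=2\Big(1-\frac1{\zeta(\beta-1)}\Big)\longrightarrow0\qquad(\beta\to\infty).$$
So every element of $K$ is a KMS$_\infty$ state. Conversely, a KMS$_\infty$ state is a limit of states $\psi_{\beta_j,\lambda_j}$ with $\beta_j\to\infty$. It is then also the limit of the $\psi_{\infty,\lambda_j}$, and so lies in $K$.

**Part 3, type.** For $2<\beta\le\infty$, formula (9) shows that $\psi_{\beta,z}$ is a vector state of a countable direct sum of copies of $\pi_z$. Its GNS representation is a subrepresentation of this sum. By Lemma 4 it is itself a multiple of $\pi_z$, and generates a factor isomorphic to $B(\ell^2(X))$.

**Part 4.** Let $J:\ell^2(\mathbb N)\to\ell^2(P)$ be the isometry $J\varepsilon_n=\xi_{n,1}$, and put $E(T)=J^*TJ$. We have $s^*J=JS^*$, and $v_b^*J=0$ for $b>1$. Hence
$$E(s^mv_av_b^*s^{*n})=\begin{cases}S^mS^{*n}&\text{if }a=b=1,\\0&\text{otherwise.}\end{cases}$$
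So $E:\mathcal T\to\mathcal T(\mathbb N)$ is unital and positive, and is the identity on $C^*(s)=\mathcal T(\mathbb N)$. We show that the ground states are exactly the states $\omega\circ E$, with $\omega$ a state of $\mathcal T(\mathbb N)$.

Let $\psi$ be a ground state, and let $w=s^mv_a$ with $a>1$. Since $\psi(w\sigma_{iy}(w^*))=a^y\psi(ww^*)$ is bounded for $y>0$, we have $\psi(ww^*)=0$. By the Cauchy–Schwarz inequality, $\psi(wT)=\psi(Tw^*)=0$ for all $T$. Thus $\psi=\psi|_{C^*(s)}\circ E$ on monomials, and hence everywhere.

Conversely, let $T$ be analytic and $h\in\ell^2(\mathbb N)$. Since $Jh$ lies in level $1$, the identity
$$\langle\sigma_u(T)Jh,\xi_{n,x}\rangle=x^{iu}\,\langle TJh,\xi_{n,x}\rangle$$
holds for real $u$. By analyticity it holds for all $u\in\mathbb C$. For $\operatorname{Im}u\ge0$ we have $|x^{iu}|\le1$, so $\|\sigma_u(T)J\|\le\|T\|$. Therefore
$$|\omega\circ E(R\sigma_u(T))|\le\|R\|\,\|T\|$$
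on the upper half-plane, and $\omega\circ E$ is a ground state.

Restriction and $\omega\mapsto\omega\circ E$ are thus mutually inverse continuous affine maps. Extremal ground states correspond to pure states of $\mathcal T(\mathbb N)$. These are the vector states of its irreducible representations, namely the vector states on $\ell^2(\mathbb N)$ and the characters $\chi_z$. This completes the proof. ∎

**Remark.** Uniqueness on $[1,2]$ does not even need Herglotz's theorem. If $k\ge1$ and $N$ is coprime to $k$, then (5) says that $\phi(s^k)=\phi(q_Ns^kq_N)$. By (6),
$$|\phi(s^k)|\le\prod_{p\nmid k}(1-p^{1-\beta}),$$
and the right side is $0$ for $1\le\beta\le2$.
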